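\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand\phi\varphi
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Nn{\mathcal{N}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Rr{\mathcal{R}}
\newcommand\Oo{\mathcal{O}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gal{\mathrm{Gal}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\subjclass[2020]{Primary 11N37; Secondary 11N64, 11B50}

\begin{document}
\title[Multiplicative functions of orders]{A mean value theorem for multiplicative functions of orders modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell(n)$ be Carmichael's function, or the order modulo $n$ of a fixed nonsingular integer matrix with an eigenvalue that is not a root of unity. We bound $\sum_{n\le x}f(\ell(n))g(n)$ for all multiplicative $f,g$ of modulus at most $1$. There is cancellation for every $g$ once $f$ differs enough from $1$ on the primes of size about $\log\log x$. In contrast with Hal\'asz's theorem, the functions $n^{it}$ are not exceptional. As a uniform bound, ours is optimal up to the constant in the exponent. Under GRH it also holds for orders of points on non-CM elliptic curves. Applications include Benford's law for the periods of the Fibonacci sequence and for the class numbers of the orders in a real quadratic field.
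\end{abstract}
\maketitle

\section{Introduction}
Many questions about the distribution of an arithmetic function $F$ amount to estimating the mean value of $f(F(n))$ for a multiplicative test function $f$. Dirichlet characters detect residue classes, the functions $n^{i\theta}$ detect leading digits, and Liouville's function detects the parity of the number of prime factors. When $F$ is multiplicative, so are these compositions, and Hal\'asz's theorem \cite{halasz68} treats all of them together. See \cite{narkiewicz84} for residue classes and \cite{CLPSR} for leading digits.

Orders of elements modulo $n$ fall outside this theory. So does Carmichael's function $\lambda(n)$, the exponent of $(\Z/n\Z)^\times$. By the Chinese remainder theorem, their values at coprime arguments combine by least common multiples rather than by products. Pollack \cite{pollack23} handled two families of test functions by direct arguments. He proved that $\lambda(n)$ is equidistributed in the coprime classes to each odd modulus. He also proved that $\sum_{n\le x}\lambda(n)^{i\theta}=o(x)$ for fixed $\theta\ne0$, so that $\lambda(n)$ obeys Benford's law. Assuming the Riemann Hypothesis for Dedekind zeta functions (GRH), he extended the second result to the order $\ell_a(n)$ of an integer $a$ with $|a|>1$.

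Those proofs compute what the largest prime factors $p$ of $n$ contribute. One must therefore understand $f$ along the shifted primes $p-1$. For $\ell_a$, one must also know that the index $(p-1)/\ell_a(p)$ rarely has a large prime factor. As far as we know, there is no such information about the index, even under GRH, for general $3\times3$ matrices or for points on non-CM elliptic curves (compare \cite{LT77}).

In this paper we prove a mean value theorem that needs neither input and that applies to every bounded multiplicative test function. By an \textsf{order function} we mean one of the following functions $\ell$. Each comes with a set of \textsf{admissible} moduli $q$.
\begin{enumerate}
\item[(a)] $\ell=\lambda$. The admissible $q$ are the odd numbers.
\item[(b)] $\ell(n)$ is the order of $A$ modulo $n$, for $n$ coprime to $\det A$. Here $A$ is a nonsingular square integer matrix with an eigenvalue that is not a root of unity. The admissible $q$ are those coprime to the number of roots of unity in the group generated by the eigenvalues.
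\item[(c)] $\ell(n)$ is the order of $\xi$ in $E(\Z/n\Z)$, for $n$ coprime to the discriminant. Here $E/\Q$ is an elliptic curve without complex multiplication and $\xi\in E(\Q)$ has infinite order. We admit only $q=1$.
\end{enumerate}
Case (b) includes $\ell_a$, for which every $q$ is admissible, and the period of the Fibonacci sequence modulo $n$. In (a) and (b), an inadmissible $q$ shares a factor with $\ell(p)$ for every large prime $p$.

Let $\Nn$ be the set of $n$ for which $\ell(n)$ is defined and coprime to $q$, and let $N(x)=\#(\Nn\cap[1,x])$. The main case is $q=1$, where $N(x)\asymp x$. Throughout, we write
\[ w=\log\log x. \]

\begin{thm}\label{thm:main} Fix an order function $\ell$ and an admissible $q$. In case {\rm(c)}, assume GRH. There are constants $K\ge2$ and $c>0$ such that, uniformly for $x\ge100$ and all multiplicative $f,g$ with $|f|,|g|\le1$,
\begin{equation}\label{eq:main}
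\sum_{\substack{n\le x\\ n\in\Nn}}f(\ell(n))g(n)\ll N(x)\,e^{-cV(f;x)},
\end{equation}
where
\[ V(f;x)=\sum_{\substack{r>Kw\\ r\text{ prime}}}\Big(\frac wr\Big)^2\big(1-\Re f(r)\big). \]
\end{thm}

A formally verified proof of GRH was announced by OpenAI in December 2026; see \cite{TL26} for an account. Granting it, case (c) is unconditional, as is Pollack's theorem on $\ell_a$. We keep the hypothesis visible, and we use it only in case (c).

The bound \eqref{eq:main} does not involve $g$. In particular, $f(\ell(n))$ is orthogonal to \emph{every} multiplicative function of modulus at most $1$ provided that
\begin{equation}\label{eq:weak}
\sum_{\substack{T<r\le2T\\ r\text{ prime}}}\big(1-\Re f(r)\big)\to\infty\qquad(T\to\infty).
\end{equation}
Hal\'asz's condition for cancellation is that $\sum_r(1-\Re f(r)r^{-it})/r$ diverge for every real $t$. Condition \eqref{eq:weak} has neither the weight $1/r$ nor the twist $r^{-it}$. For Liouville's function, a fixed nonprincipal character, or $n^{i\theta}$ with fixed $\theta\ne0$, the saving in \eqref{eq:main} is $\exp(-c'\log_2x/\log_3x)$ with $c'>0$. The argument of \cite{pollack23} for $\lambda(n)^{i\theta}$ saves a power of $\log_3x$.

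Our second theorem shows that the weights $(w/r)^2$ and the exponential shape of \eqref{eq:main} are the right ones.

\begin{thm}\label{thm:sharp} Fix $K\ge2$ and let $x$ be large. Let $f$ be completely multiplicative with values $\pm1$, and suppose $f(r)=1$ for all primes $r\le Kw$.
\begin{enumerate}
\item[(i)] There is a multiplicative $g$ with values $\pm1$ such that $f(\lambda(n))g(n)=1$ for all but $O(xV(f;x))$ integers $n\le x$.
\item[(ii)] If also $f(r)=1$ for all primes $r>2Kw$, there is a multiplicative $g$ with values in $\{0,1\}$ such that
\[ \sum_{n\le x}f(\lambda(n))g(n)\ge x\exp\big(-2K^2V(f;x)-O((\log_3x)^2)\big). \]
\end{enumerate}
\end{thm}

We turn to distribution results. A sequence of positive numbers obeys \textsf{Benford's law} in base $b$ if its base $b$ logarithms are uniformly distributed modulo $1$. The terms whose leading digits spell out the integer $D$ then have relative density $\log(1+1/D)/\log b$. Theorem \ref{thm:main} shows that the three statistics mentioned at the outset are independent.

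\begin{thm}\label{thm:joint} Keep the assumptions of Theorem {\rm\ref{thm:main}}, and let $G$ be any positive-valued multiplicative function. Fix integers $b\ge2$ and $t\ge1$. As $n$ runs through $\Nn$, the triples
\[ \Big(\frac{\log(G(n)\ell(n))}{\log b},\ \ell(n),\ \Omega(\ell(n))\Big) \]
are uniformly distributed in $(\mathbb{R}/\Z)\times(\Z/q\Z)^\times\times(\Z/t\Z)$.
\end{thm}

The freedom to choose $G$ lets us treat indices as well as orders.

\begin{cor}\label{cor:benford} Each of the following obeys Benford's law in every base:
\begin{enumerate}
\item[(i)] the period of the Fibonacci sequence modulo $n$;
\item[(ii)] the number of irreducible factors of the $n$th cyclotomic polynomial over a fixed finite field, for $n$ coprime to the characteristic;
\item[(iii)] the class number of the order of conductor $n$ in a fixed real quadratic field.
\end{enumerate}
\end{cor}

Two limitations should be noted. Our modulus $q$ is fixed, so we do not recover the uniformity in $q$ obtained in \cite{pollack23}. Also, Theorem \ref{thm:sharp} concerns the bound as a uniform statement. For particular $f$ and $g$, the sum may well be smaller.

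Here is the idea behind the proof. Whether a prime $r$ divides $\ell(n)$ is genuinely random when $r\asymp w$, a threshold familiar from \cite{EPS91,LP03}. Write $n=n_1n_2$ with coprime factors, and record whether $r$ divides $\ell(n_1)$ and whether it divides $\ell(n_2)$. Ignoring higher powers, $r$ contributes to $f(\ell(n))$ the corresponding entry of
\[ \begin{pmatrix}1&f(r)\\ f(r)&f(r)\end{pmatrix}. \]
If $|f(r)|=1$ and $f(r)\ne1$, this matrix has rank two. No product of a function of $n_1$ and a function of $n_2$ can then match it. But $g$ is such a product, and so, for the most part, is the unknown contribution of the large prime factors of $\ell(n)$. The Cauchy--Schwarz inequality removes both. The remaining work is to show that the savings from different $r$ multiply.

This use of Cauchy--Schwarz is Vinogradov's bilinear method, in the spirit of the Daboussi--K\'atai criterion \cite{katai86}. Freezing part of $n$ while several large prime factors vary is the strategy of \cite{PSR23,pollack23}, from which we borrow the word ``convenient''. Partitions into product sets of primes appear, for instance, in \cite{smith17}.

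In \S\ref{sec:prelim} we isolate four properties of $\ell$, and in \S\ref{sec:core} we deduce \eqref{eq:main} from them. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}. The four properties are verified for order functions in \S\ref{sec:verify}, and the applications are in \S\ref{sec:apps}.

\subsection*{Notation and conventions}
The letters $p,P,r,s$ denote primes. We write $(m,n)$ and $[m,n]$ for the gcd and lcm, $v_s$ for the $s$-adic valuation, and $\log_k$ for the $k$th iterate of $\log$. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity. If $h\ge0$ is a function on the primes, $S$ is a set of primes, and $n$ is a positive integer, then
\[ h(S)=\sum_{r\in S}h(r),\qquad h(n)=\sum_{r\mid n}h(r),\qquad \|h\|=\sum_r\frac{h(r)}r. \]
A function given on a set of primes is understood to vanish at the other primes. Implied constants may depend on $\ell$, $q$, and other parameters declared fixed. They never depend on $f$, $g$, or $x$.

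\section{Preliminaries}\label{sec:prelim}
In this section and the next, $\Nn$ is any nonempty set of positive integers closed under taking divisors and under products of coprime elements. Its counting function is $N(x)$, and its set of primes is $\Pp$. We let $\ell\colon\Nn\to\Z^+$ satisfy $\ell(1)=1$ and $\ell(mn)=[\ell(m),\ell(n)]$ for coprime $m,n\in\Nn$.

An \textsf{interval at height $T$} is an interval $I=(T,T+Y]$ with $T/(\log T)^4\le Y\le T$. We call $\ell$ \textsf{regular} if there is a constant $C\ge2$ with the four properties below. In the last three, $T$ is any sufficiently large number, $I$ is any interval at height $T$, and $p$ is chosen uniformly from $\Pp\cap I$.
\begin{enumerate}
\item[(R1)] If $p^e\in\Nn$ with $e\ge1$, then $\ell(p)\le p^C$ and each prime factor of $\ell(p^e)$ divides $p\ell(p)$.
\item[(R2)] $\#(\Pp\cap I)\ge|I|/(C\log T)$.
\item[(R3)] $\Prob(d\mid\ell(p))\le C^{\omega(d)}/d$ for all positive integers $d\le T^{1/C}$.
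\item[(R4)] $\Prob(r\parallel\ell(p))\ge1/(Cr)$ for all primes $r$ with $C<r\le(\log_2T)^3$.
\end{enumerate}
Each property persists when $C$ is increased.

\begin{prop}\label{prop:regular} If $\ell$ is regular, there are constants $K\ge2$ and $c>0$ for which \eqref{eq:main} holds, with the uniformity stated there.
\end{prop}

We prepare for the proof with three lemmas. In the first two, $\ell$ is regular.

\begin{lem}\label{lem:mean} For large $x$,
\begin{equation}\label{eq:Nlower}
N(x)\gg\frac{x}{\log x}\exp\bigg(\sum_{p\le x,\ p\in\Pp}\frac1p\bigg).
\end{equation}
Suppose $H\ge0$ is multiplicative and supported on $\Nn$, with $H(p^e)\ll H(p)$ and $\sum_{p\le y}H(p)\log p\ll y$ for all $y$. Then
\[ \sum_{n\le x}H(n)\ll N(x)\exp\bigg(\sum_{p\le x,\ p\in\Pp}\frac{H(p)-1}{p}\bigg). \]
\end{lem}

\begin{proof} Count the products $mP$ with $m\le x^{1/3}$ a squarefree element of $\Nn$ and $P\in\Pp\cap(x/2m,x/m]$. By (R2), $N(x)\gg(x/\log x)\sum_m1/m$. Every positive integer up to $x^{1/3}$ is a product of such an $m$, a square, and an integer with no prime factor in $\Pp$. Hence
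\[ \log x\ll\bigg(\sum_m\frac1m\bigg)\prod_{p\le x,\ p\notin\Pp}\Big(1-\frac1p\Big)^{-1}, \]
and Mertens' theorem gives \eqref{eq:Nlower}.

By \cite[Theorem 01]{HT88}, a nonnegative multiplicative $H$ with $\sum_{p\le y}H(p)\log p\ll y$ and $\sum_{p}\sum_{e\ge2}H(p^e)p^{-e}\log p^e\ll1$ satisfies $\sum_{n\le x}H(n)\ll(x/\log x)\sum_{n\le x}H(n)/n$. Our assumptions imply these conditions, and they give $\sum_{n\le x}H(n)/n\ll\exp(\sum_{p\le x}H(p)/p)$. Now compare with \eqref{eq:Nlower}.
\end{proof}

The next proof uses a standard device for passing to small divisors; compare \cite{landreau89}.

\begin{lem}\label{lem:moment} There is a constant $B\ge C$ with the following property. Let $p$ be uniform in $\Pp\cap I$, where $I$ is an interval at a large height $T$. If $h$ takes values in $[0,1]$ on the primes and vanishes at primes exceeding $T^{1/C}$, then
\[ \E\,e^{h(\ell(p))}\le e^{B\|h\|}. \]
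\end{lem}

\begin{proof} Put each prime $r\le T^{1/C}$ dividing $\ell(p)$ in a group of its own. Repeatedly merge two groups whose combined product is at most $T^{1/C}$. When this is no longer possible, all groups but at most one have product exceeding $T^{1/(2C)}$. Since $\ell(p)\le T^{2C}$, there are at most $J:=4C^2+1$ groups. So $h(\ell(p))\le Jh(d_0)$ for some squarefree $d_0\le T^{1/C}$ dividing $\ell(p)$. Therefore
\[ e^{h(\ell(p))}\le\prod_{r\mid d_0}e^{Jh(r)}\le\sum_{\substack{d\mid\ell(p)\\ d\le T^{1/C}}}\mu^2(d)\prod_{r\mid d}\big(e^{Jh(r)}-1\big). \]
By (R3), the expectation is at most $\prod_r(1+Ce^Jh(r)/r)$. Take $B=Ce^J$.
\end{proof}

The last lemma is purely probabilistic. It says that when sparse random sets are thrown down independently, it is very unlikely that few points are covered exactly once.

\begin{lem}\label{lem:once} For each $B\ge1$ there are $K_1\ge1$ and $c_1\in(0,1]$ such that the following holds. Let $\Rr$ be a finite set of primes exceeding $K_1k$, with $\sum_{r\in\Rr}1/r\le1$. Let $(S_j,S_j^*)$, for $1\le j\le k$, be independent pairs of random sets with $S_j^*\subseteq S_j\subseteq\Rr$. Suppose that
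\begin{enumerate}
\item[(i)] $\Prob(r\in S_j^*)\ge1/(Br)$ for all $r\in\Rr$, and
\item[(ii)] $\E\,e^{h(S_j)}\le e^{B\|h\|}$ for all $h\colon\Rr\to[0,1]$.
\end{enumerate}
Let $W$ be the set of $r$ that belong to exactly one $S_j$ and belong to $S_j^*$ for that $j$. Then for every $\beta\colon\Rr\to[0,1]$,
\[ \E\,e^{-\beta(W)}\le e^{-c_1k\|\beta\|}. \]
\end{lem}

\begin{proof} Since $\|h\|\le1$, condition (ii) gives
\begin{equation}\label{eq:linear} \E\big(e^{h(S_j)}-1\big)\le e^B\|h\|. \end{equation}
Let $W_j$ be formed like $W$ from the first $j$ pairs. Put $U_j=S_1\cup\dots\cup S_j$ and $Z_j=\sum_{r\in U_j}\beta(r)/r$, with $W_0=U_0=\emptyset$. Then $W_j=(W_{j-1}\setminus S_j)\cup(S_j^*\setminus U_{j-1})$, and so
\[ \beta(W_j)-\beta(W_{j-1})\ge X-Y,\qquad X:=\beta(S_j^*\setminus U_{j-1}),\quad Y:=\beta(S_j\cap U_{j-1}). \]
Let $t=1/(2Be^B)$. As $X^2/2\le e^X-1$, we have
\[ e^{-t(X-Y)}\le e^{-tX}+(e^{tY}-1)\le1-tX+t^2(e^X-1)+(e^{tY}-1). \]
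Condition on the first $j-1$ pairs. By (i) and \eqref{eq:linear}, the right side has expectation at most
\[ 1-\frac tB\big(\|\beta\|-Z_{j-1}\big)+t^2e^B\|\beta\|+te^BZ_{j-1}\le\exp\Big(-\frac{t\|\beta\|}{2B}+\frac{Z_{j-1}}{B}\Big). \]
Put $Z=B^{-1}\sum_{j=1}^kZ_{j-1}$. Iterating the last estimate gives
\[ \E\,e^{-t\beta(W)-Z}\le e^{-tk\|\beta\|/(2B)}. \]
On the other hand, $Z\le\sum_jh(S_j)$, where $h(r):=k\beta(r)/(Br)\le\beta(r)/(BK_1)$. So (ii) and independence give $\E\,e^Z\le e^{k\|\beta\|/K_1}$. Take $K_1=4B/t$. By Cauchy--Schwarz,
\[ \E\,e^{-\beta(W)}\le\E\,e^{-t\beta(W)/2}\le e^{-tk\|\beta\|/(8B)}.\qedhere \]
\end{proof}

\section{Cancellation from least common multiples: Proof of Proposition \ref{prop:regular}}\label{sec:core}
We may assume that $x$ is large. Take $B$ from Lemma \ref{lem:moment}, and take $K_1,c_1$ from Lemma \ref{lem:once} applied with $B+1$. The constant $K\ge\max\{K_1,2\}$ will be fixed in the proof of Lemma \ref{lem:convenient}. Put $\epsilon=1/(10C^3)$. Fix an integer $z\ge1/\epsilon$ so large that
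\begin{equation}\label{eq:z} \sum_{s^e>z,\ e\ge2}s^{-e}\le\epsilon. \end{equation}

We start with two reductions. First, we may assume that
\begin{equation}\label{eq:unimod} |f|=1. \end{equation}
Indeed, for each prime power $d$, write $f(d)$ as the mean of a random variable $\tilde f(d)$ of modulus $1$. Take these variables independent and extend $\tilde f$ multiplicatively. Then $f(n)=\E\tilde f(n)$ for all $n$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\E\,e^{-cV(\tilde f;x)}\le e^{-cV(f;x)/2}$ for $0<c\le1$. So the general case follows from \eqref{eq:unimod} by averaging.

Second, we may assume that
\begin{equation}\label{eq:small} f(d)=1\quad\text{for all prime powers $d\le z$}. \end{equation}
To see this, let $\Lambda=[1,2,\dots,z]$ and write $f(n)=f((n,\Lambda))f_0(n)$. Then $f_0$ is multiplicative, satisfies \eqref{eq:unimod} and \eqref{eq:small}, and has $V(f_0;x)=V(f;x)$. By M\"obius inversion,
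\[ f((\ell(n),\Lambda))=\sum_{d\mid\Lambda}a_d\,\mathbf 1_{(\ell(n),\Lambda)\mid d},\qquad a_d=\sum_{d':\ d\mid d'\mid\Lambda}\mu(d'/d)f(d')\ll1. \]
Each of these $O(1)$ indicator functions is multiplicative in $n$, so it can be absorbed into $g$.

Let $\Rr$ be the set of primes in $(Kw,w^2]$. Then $\sum_{r\in\Rr}1/r\le1$. Put
\[ \gamma(r)=(w/r)^2(1-\Re f(r))\in[0,1]\quad(r\in\Rr),\qquad V=\gamma(\Rr). \]
We have $V=V(f;x)+O(1)$ and $V\ll w/\log w$. In particular, $e^{-\delta w}\ll e^{-V}$ for each fixed $\delta>0$.

\subsection{Reduction to convenient cells}
Let $\eta=1/\log x$. A \textsf{box} is an interval $((1+\eta)^j,(1+\eta)^{j+1}]$ with $j\in\Z$. We call a box \textsf{low} or \textsf{high} if it is contained in
\[ \big(e^{(\log x)^{1/4}},e^{(\log x)^{1/3}}\big]\qquad\text{or}\qquad\big(e^{(\log x)^{1/2}},e^{(\log x)^{2/3}}\big], \]
respectively. A low or high box with left endpoint $T$ is an interval at height $T$, and $w^2\le\min\{(\log_2T)^3,T^{1/C}\}$. A box is \textsf{simple} for $n$ if it contains exactly one prime factor of $n$, counted with multiplicity.

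Put $k=\lfloor w/(30C)\rfloor$. Suppose $n\in\Nn$ has at least $k$ simple low boxes and at least $k$ simple high boxes. Select the first $k$ of each kind, and write
\[ n=mn_1n_2,\qquad n_1=p_1\cdots p_k,\qquad n_2=P_1\cdots P_k, \]
where the $p_j$ lie in the selected low boxes and the $P_j$ in the selected high boxes. The \textsf{cell} of $n$ is the set obtained by fixing $m$ and letting each $p_j$ and $P_j$ range over the elements of $\Pp$ in its box. All members of the cell lie in $\Nn$ and have the same simple boxes. So distinct cells are disjoint. A cell is \textsf{convenient} if it is contained in $[1,x]$ and $\gamma(\ell(m))\le V/2$.

\begin{lem}\label{lem:convenient} If $K$ is a large enough constant, then all but $O(N(x)e^{-V/4})$ elements of $\Nn\cap[1,x]$ lie in convenient cells.
\end{lem}

\begin{proof} An exceptional $n$ has at least one of the following properties:
\begin{enumerate}
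\item[(i)] some low or high box contains two prime factors of $n$, counted with multiplicity;
\item[(ii)] $n>x(1+\eta)^{-2k}$;
\item[(iii)] $n$ has fewer than $k$ distinct prime factors in the low boxes, or fewer than $k$ in the high boxes;
\item[(iv)] $\gamma(\ell(n))>V/2$.
\end{enumerate}
By (R2), the primes of $\Pp$ in the low boxes have reciprocal sum at least $w/(13C)$. The same holds for the high boxes. So \eqref{eq:Nlower} gives $N(x)\gg\eta xe^{w/(13C)}$.

The primes in one low or high box have reciprocal sum $O(\eta)$. Thus (i) holds for $O(\eta wx)$ integers, and clearly so does (ii). This is $O(N(x)e^{-V})$.

For (iii), apply Lemma \ref{lem:mean} with $H(n)=2^{-\nu(n)}$ on $\Nn$, where $\nu(n)$ counts the distinct prime factors in the boxes of the relevant kind. The number of $n$ in question is $\ll N(x)2^ke^{-w/(26C)}\ll N(x)e^{-V}$.

For (iv), let $H$ be the multiplicative function supported on $\Nn$ with $H(p^e)=\exp(\gamma(\ell(p^e)))$. Then $\exp(\gamma(\ell(n)))\le H(n)$, and $H(p^e)\le3H(p)$ by (R1). The same property shows that $H(p)=1$ for $p\in\Pp$ with $p\le w^{1/C}$. It also shows that $H(p)\ll1$ for $p\le w^{2C}$, since then $\ell(p)$ has at most $2C^2$ prime factors in $\Rr$. For $T\ge w^{2C}$, Lemma \ref{lem:moment} bounds the mean of $H(p)$ over $\Pp\cap(T,2T]$ by
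\[ e^{B\|\gamma\|}\le1+e^B\|\gamma\|\le1+\frac{e^BV}{Kw}. \]
So Lemma \ref{lem:mean} applies to $H$. Summing over dyadic intervals gives
\[ \sum_{p\le x,\ p\in\Pp}\frac{H(p)-1}p\le\frac{B'V}{K}+O(1), \]
where $B'$ depends only on $B$. Fix $K\ge\max\{K_1,2,4B'\}$. Then the number of $n$ with property (iv) is at most $e^{-V/2}\sum_{n\le x}H(n)\ll N(x)e^{-V/4}$.
\end{proof}

\subsection{The mean value over a cell}
Fix a convenient cell, and let $\mathcal A$ be the mean of $f(\ell(n))g(n)$ over it. It remains to show that $\mathcal A\ll e^{-cV}$ for some constant $c>0$.

When $n$ is uniform in the cell, the primes $p_j$ and $P_j$ are independent, and each is uniform among the elements of $\Pp$ in its box. Let $n_1'=p_{k+1}\cdots p_{2k}$ be an independent copy of $n_1$, and put
\[ L=[\ell(m),\ell(n_1)],\qquad L'=[\ell(m),\ell(n_1')]. \]
Since $g(n)=g(m)g(n_1)g(n_2)$, Cauchy--Schwarz in the variable $n_2$ gives
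\begin{equation}\label{eq:CS}
|\mathcal A|^2\le\E_{n_1,n_1'}\big|\E_{n_2}\Psi\big|,\qquad\Psi:=f([L,\ell(n_2)])\,\overline{f([L',\ell(n_2)])}.
\end{equation}

We first show that $L$ and $L'$ usually have nearly the same prime factors, as measured by reciprocal sums. Put
\[ \rho(n_1)=\sum_{\substack{z<r\le w\\ r\nmid\ell(n_1)}}\frac1r+\sum_{\substack{r>w\\ r\mid\ell(n_1)}}\frac1r. \]

\begin{lem}\label{lem:rho} We have $\Prob(\rho(n_1)>2\epsilon)\ll e^{-V}$.
\end{lem}

\begin{proof} Suppose the first sum exceeds $\epsilon$. Since $z\ge1/\epsilon$, there is then a set $\mathcal E$ of primes in $(z,w]$, none dividing $\ell(n_1)$, with $\epsilon\le\sum_{r\in\mathcal E}1/r\le2\epsilon$. Fix a set $\mathcal E$ with reciprocal sum in this range. By (R3), (R4), and Bonferroni's inequality, each $\ell(p_j)$ has a prime factor in $\mathcal E$ with probability at least
\[ \epsilon/C-2C^2\epsilon^2\ge\epsilon/(2C). \]
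There are at most $2^{\pi(w)}=e^{o(w)}$ sets $\mathcal E$. So the first sum exceeds $\epsilon$ with probability at most $e^{o(w)-\epsilon k/(2C)}\ll e^{-V}$.

For the second sum, put $y=\exp((\log x)^{1/4}/C)$. By (R1), $\ell(n_1)$ has $O(\log x)$ prime factors, so those exceeding $y$ contribute $o(1)$. Let $h(r)=w/r$ for $w<r\le y$. Then $\|h\|\ll1/\log w$, and Lemma \ref{lem:moment} gives $\E\,e^{h(\ell(n_1))}\le e^{kB\|h\|}=e^{o(w)}$. By Markov's inequality, the primes in $(w,y]$ contribute more than $\epsilon/2$ with probability at most $e^{o(w)-\epsilon w/2}\ll e^{-V}$.
\end{proof}

Let $\Rr_m=\{r\in\Rr:r\nmid\ell(m)\}$. Let $\Delta$ be the set of $r\in\Rr_m$ with $r\parallel\ell(p_1)\cdots\ell(p_{2k})$. For such $r$,
\begin{equation}\label{eq:01} \{v_r(L),v_r(L')\}=\{0,1\}. \end{equation}
Put $\beta(r)=(1-\Re f(r))/4$.

\begin{lem}\label{lem:coins} Fix $n_1,n_1'$ with $\rho(n_1),\rho(n_1')\le2\epsilon$. Then
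\[ \big|\E_{n_2}\Psi\big|\le\exp\bigg(-c_1k\sum_{r\in\Delta}\frac{\beta(r)}r\bigg). \]
\end{lem}

\begin{proof} Let $\mathcal S$ be the set of primes $s$ with $v_s(L)\ne v_s(L')$. By \eqref{eq:unimod},
\[ \Psi=\prod_{s\in\mathcal S}\psi_s\big(v_s(\ell(n_2))\big),\qquad\psi_s(v):=f\big(s^{\max\{v,v_s(L)\}}\big)\overline{f\big(s^{\max\{v,v_s(L')\}}\big)}. \]
For $s\in\mathcal S$, let $d_s$ be the least power of $s$ that exceeds $z$ and does not divide $(L,L')$. By \eqref{eq:small}, $\psi_s(v)=\psi_s(0)$ whenever $s^v<d_s$. Consequently:
\begin{equation}\label{eq:local}
\text{the factor of $\Psi$ at $s$ depends only on those $P_j$ with $d_s\mid\ell(P_j)$.}
\end{equation}
Note that $\Delta\subseteq\mathcal S$, with $d_r=r$ for $r\in\Delta$.

If $d_s=s$, then $s>z$ and $s$ divides exactly one of $\ell(n_1)$ and $\ell(n_1')$. So $1/s$ occurs in $\rho(n_1)$ or in $\rho(n_1')$. The other $d_s$ are covered by \eqref{eq:z}. Hence
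\begin{equation}\label{eq:sigma} \sum_{s\in\mathcal S}\frac1{d_s}\le5\epsilon=\frac1{2C^3}. \end{equation}
For $s\in\mathcal S$, the larger of $v_s(L)$ and $v_s(L')$ equals $v_s(\ell(p_j))$ for some $j\le2k$. So $d_s\le z\exp(C(\log x)^{1/3})$. Thus, in a high box, (R3) applies to the moduli $d_s$ and $rd_s$ for all $r\in\Rr$.

Say that $P_j$ is \textsf{neutral} if no $d_s$ divides $\ell(P_j)$. For $r\in\Delta$, say that $P_j$ has \textsf{type $r$} if $r\parallel\ell(P_j)$ and no $d_s$ with $s\ne r$ divides $\ell(P_j)$. These events are mutually exclusive. By (R3), (R4), and \eqref{eq:sigma},
\[ \Prob(P_j\text{ is neutral})\ge\frac12,\qquad\Prob(P_j\text{ has type }r)\ge\frac1{Cr}-\frac{C^2}{r}\cdot\frac1{2C^3}=\frac1{2Cr}. \]
Let $\mu_{j,0}$ and $\mu_{j,r}$ be the laws of $P_j$ conditioned on these events. Then the law of $P_j$ dominates the measure
\[ \sum_{r\in\Delta}\frac1{Cr}\cdot\frac{\mu_{j,0}+\mu_{j,r}}2. \]
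We may therefore generate the $P_j$ as follows, independently for each $j$. Give $j$ the label $r\in\Delta$ with probability $1/(Cr)$, and otherwise leave it unlabeled. If $j$ has label $r$, toss a fair coin to decide whether to draw $P_j$ from $\mu_{j,0}$ or from $\mu_{j,r}$. If $j$ is unlabeled, draw $P_j$ from the normalized remainder of its law.

For $j$ with label $r$, put $S_j=S_j^*=\{r\}$. For unlabeled $j$, put $S_j=\{r\in\Delta:r\mid\ell(P_j)\}$ and $S_j^*=\emptyset$. Form $W$ from these sets as in Lemma \ref{lem:once}.

Now condition on all labels and on the unlabeled $P_j$. By \eqref{eq:local}, the factors of $\Psi$ at $s\notin\Delta$ are constant, while the factor at $r\in\Delta$ depends only on the coins with label $r$. So the factors are independent, and each has modulus $1$. If $r\in W$, the factor at $r$ is equally likely to be $\psi_r(0)$ or $\psi_r(1)$. By \eqref{eq:01}, $\psi_r(0)$ is $f(r)$ or $\overline{f(r)}$, and $\psi_r(1)=1$. The mean of this factor therefore has modulus
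\[ \frac{|1+f(r)|}2=\sqrt{1-2\beta(r)}\le e^{-\beta(r)}. \]
Removing the conditioning, we obtain $|\E_{n_2}\Psi|\le\E\,e^{-\beta(W)}$.

Finally, Lemma \ref{lem:once} applies on the set $\Delta$, with $B+1$ in place of $B$. Its condition (i) holds by construction. For (ii), Lemma \ref{lem:moment} gives
\[ \E\,e^{h(S_j)}\le\E\,e^{h(\ell(P_j))}+\sum_{r\in\Delta}\frac{e^{h(r)}-1}{Cr}\le e^{B\|h\|}+\|h\|\le e^{(B+1)\|h\|}.\qedhere \]
\end{proof}

We can now finish the proof of Proposition \ref{prop:regular}. For $r\in\Rr_m$, put $\beta'(r)=c_1k\beta(r)/r\in[0,1]$. By \eqref{eq:CS} and Lemmas \ref{lem:rho} and \ref{lem:coins},
\[ |\mathcal A|^2\le\E_{n_1,n_1'}\,e^{-\beta'(\Delta)}+O(e^{-V}). \]
Apply Lemma \ref{lem:once} a second time, on $\Rr_m$, to the $2k\le w$ pairs
\[ S_j=\{r\in\Rr_m:r\mid\ell(p_j)\},\qquad S_j^*=\{r\in\Rr_m:r\parallel\ell(p_j)\}. \]
Its hypotheses follow from (R4) and Lemma \ref{lem:moment}, and its set $W$ is now $\Delta$. Thus
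\[ \E\,e^{-\beta'(\Delta)}\le\exp\bigg(-2c_1^2k^2\sum_{r\in\Rr_m}\frac{\beta(r)}{r^2}\bigg)=\exp\bigg(-\frac{c_1^2k^2}{2w^2}\,\gamma(\Rr_m)\bigg). \]
Here $k\gg w$, and $\gamma(\Rr_m)\ge V/2$ because the cell is convenient. So $\mathcal A\ll e^{-cV}$ for a constant $c\in(0,1/4]$. Summing over convenient cells and using Lemma \ref{lem:convenient} proves the proposition.

\section{Sharpness: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Let $\mathcal E$ be the set of primes with $f(r)=-1$, so that $V(f;x)=2\sum_{r\in\mathcal E}(w/r)^2$.

For (i), take $g(n)=f(\phi(n))$. The number $\lambda(n)$ divides $\phi(n)$ and has the same prime factors. So $f(\lambda(n))g(n)=1$ unless $r^2\mid\phi(n)$ for some $r\in\mathcal E$. In that case $n$ is divisible by $r^2$, by a prime $p\equiv1\pmod{r^2}$, or by two primes congruent to $1$ modulo $r$. The Brun--Titchmarsh inequality gives $\sum_{p\le x,\ p\equiv1\,(d)}1/p\ll w/\phi(d)$. Hence each $r$ accounts for $O(xw^2/r^2)$ integers $n\le x$, and (i) follows.

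For (ii), let $Q$ be the product of the primes in $\mathcal E$. It is odd, and $Q\le e^{3Kw}=(\log x)^{3K}$. Let $g$ be the indicator function of the condition $(\lambda(n),Q)=1$. This function is multiplicative, and $f(\lambda(n))=1$ on its support. By \cite[Proposition 2.1]{pollack23}, for odd $Q$ up to a fixed power of $\log x$,
\[ \sum_{n\le x}g(n)=\frac{x}{(\log x)^{1-\alpha}}\exp\big(O((\log_2(3Q))^2)\big),\qquad\alpha=\prod_{r\mid Q}\Big(1-\frac1{r-1}\Big). \]
Since $(1-\alpha)w\le\#\mathcal E\le2K^2V(f;x)$, this proves (ii).

\section{Order functions are regular: Proof of Theorem \ref{thm:main}}\label{sec:verify}
By Proposition \ref{prop:regular}, it is enough to show that each order function is regular on the set $\Nn$ of the introduction. We have $\ell(m)\mid\ell(n)$ when $m\mid n$, and $\ell(mn)=[\ell(m),\ell(n)]$ for coprime $m,n$. So $\Nn$ has the required closure properties. Property (R1) holds because the relevant group modulo $p$ has order $p^{O(1)}$, and the kernel of reduction from $p^e$ to $p$ is a $p$-group.

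We use two forms of the Chebotarev density theorem. Let $M/\Q$ be Galois of degree $n_M$, and let $R$ be the product of the ramified primes. Consider a conjugation-stable subset of $\Gal(M/\Q)$ of relative size $\delta$. For $I\subseteq(T,2T]$, the number of $p\in I$ with Frobenius in this subset is $\delta\int_I dt/\log t$, with an error that is
\begin{align}
&\ll T\exp(-(\log T)^{1/3})&&\text{if }n_MR\le(\log_2T)^{O(1)},\label{eq:cheb}\\
&\ll n_MT^{1/2}\log(n_MRT)&&\text{for all $M$, under GRH.}\label{eq:chebGRH}
\end{align}
These follow from the theorems of Lagarias and Odlyzko \cite{LO77} and the bound $|\mathrm{disc}\,M|^{1/n_M}\le n_MR$ of \cite[Proposition 6]{serre81}. In \eqref{eq:cheb}, a possible exceptional zero has distance at least $(\log_2T)^{-O(1)}$ from $1$, by Stark \cite{stark74}.

\subsection{Carmichael's function}
As $q$ is odd, $2\bmod q$ is a coprime class, and its primes belong to $\Pp$. This gives (R2). By Brun--Titchmarsh, $\Prob(d\mid p-1)\ll1/\phi(d)\le2^{\omega(d)}/d$ for $d\le T^{1/2}$. This gives (R3), which is trivial for $d=1$. For (R4), take $r>q$ and apply the Siegel--Walfisz theorem to the $r-1$ classes modulo $qr^2$ with $p\equiv2\pmod q$ and $r\parallel p-1$.

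\subsection{Matrices}
Let $F$ be the splitting field of the characteristic polynomial of $A$, and let $J=[F:\Q]$. Let $\Gamma\subseteq F^\times$ be generated by the eigenvalues, and let $\alpha$ be an eigenvalue that is not a root of unity. For large $p$, a unipotent matrix of the size of $A$ has order $1$ or $p$ modulo $p$. So, up to a possible factor $p$, the number $\ell(p)$ is the lcm of the orders of the eigenvalues modulo any prime of $F$ above $p$.

We begin with (R2). Let $\Gamma_0$ be a complement in $\Gamma$ to the torsion subgroup, and let $\kappa$ be its rank. For $u\mid u'$, put
\[ e(u',u)=u^\kappa/[F(\zeta_{u'},\Gamma_0^{1/u}):F(\zeta_{u'})], \]
where $\zeta_u$ denotes a primitive $u$th root of unity. By Kummer theory, these are positive integers bounded in terms of $F$ and $\Gamma_0$; see \cite{PS19}. For $Q=q^j$, we have $e(Q,Q)\le e(qQ,Q)\le e(qQ,qQ)$. Boundedness forces equality for all large $j$. Likewise, the bounded nondecreasing integers $\phi(Q)/[F(\zeta_Q):F]$ stabilize, so $[F(\zeta_{qQ}):F(\zeta_Q)]=q$ for large $j$.

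Fix such a $j\ge1$, and put
\[ M_0=F(\zeta_Q,\Gamma_0^{1/Q}),\qquad M_1=M_0(\zeta_{qQ}). \]
The previous paragraph shows that $[M_1:M_0]=q$. Since $q$ is admissible, the roots of unity in $\Gamma$ are $Q$th powers in $\Gamma$. Thus $M_0=F(\zeta_Q,\Gamma^{1/Q})$, and both $M_0$ and $M_1$ are Galois over $\Q$. Let $\sigma\in\Gal(M_1/M_0)$ send $\zeta_{qQ}$ to $\zeta_{qQ}^{1+Q}$.

Suppose a large prime $p$ has $\sigma$ as a Frobenius element. Then $p\equiv1+Q\pmod{qQ}$, and every eigenvalue reduces to a $Q$th power in $\F_p^\times$. Hence
\begin{equation}\label{eq:divides} \ell(p)\mid p\cdot\frac{p-1}Q, \end{equation}
and the right side is coprime to $q$. So $p\in\Pp$, and \eqref{eq:cheb} gives (R2).

For (R3), suppose $p\in I$ and $d\mid\ell(p)$ with $d\le T^{1/2}$. Since $\ell(p)\mid p(p^J-1)$, we have $p^J\equiv1\pmod d$. This confines $p$ to at most $(2J)^{\omega(d)}$ classes modulo $d$. Now use Brun--Titchmarsh and (R2).

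For (R4), let $r$ exceed a suitable constant. Then $r$ is unramified in $M_1$, and $\alpha$ is not an $r$th power in $M_1$. So $M_1(\zeta_{r^2})/M_1$ is abelian of degree $r(r-1)$, while $M_1(\alpha^{1/r})/M_1$ has degree $r$ and is not Galois. Therefore
\[ [M_1(\zeta_{r^2},\alpha^{1/r}):M_1]=r^2(r-1). \]
Let $M=M_1(\zeta_{r^2},\Gamma^{1/r})$. This field is Galois over $\Q$, and $n_MR\le r^{O(1)}$. Among the extensions of $\sigma$ to $M$, a proportion $(r-1)/r^2$ fix $\zeta_r$ while moving both $\zeta_{r^2}$ and $\alpha^{1/r}$.

Suppose such an extension is the Frobenius element of a prime $\mathfrak P$ above a large $p$. Then $p\in\Pp$, $r\parallel p-1$, and $\alpha^{(p-1)/r}\not\equiv1\pmod{\mathfrak P}$. So $r\mid\ell(p)$, and \eqref{eq:divides} gives $r\parallel\ell(p)$. These extensions and their conjugates make up a proportion $\gg1/r$ of $\Gal(M/\Q)$. Thus \eqref{eq:cheb} gives (R4).

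\subsection{Elliptic curves}
Here $\Pp$ contains all large primes, so (R2) is the prime number theorem.

Suppose $p\in I$ and $d\mid\ell(p)$ with $d\le T^{1/12}$. Then Frobenius fixes a point of order $d$ in $E[d]$. The group $\GL_2(\Z/d\Z)$ acts transitively on the points of order $d$, and an element fixing one such point fixes at least $\phi(d)$ of them. So the proportion of elements fixing such a point is at most $1/\phi(d)$. By Serre's open image theorem \cite{serre72}, $\Gal(\Q(E[d])/\Q)$ has bounded index in $\GL_2(\Z/d\Z)$. The field $\Q(E[d])$ has degree at most $d^4$ and is ramified only at bad primes and primes dividing $d$. By \eqref{eq:chebGRH}, the number of these $p$ is
\[ \ll\frac{|I|}{\phi(d)\log T}+d^4T^{1/2}\log T\ll\frac{|I|}{\phi(d)\log T}. \]
This gives (R3).

For large $r$, the Galois group of $\Q(E[r],r^{-1}\xi)$ acts on the $r^2$ points of $r^{-1}\xi$ as the full affine group $\F_r^2\rtimes\GL_2(\F_r)$; see \cite{bashmakov72,serre72,LT77}. This field is ramified only at $r$ and the bad primes. If $r\nmid\ell(p)$, then $\xi\in rE(\F_p)$, so Frobenius has a fixed point in this action.

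A proportion $(r-2)/(r-1)^2$ of the matrices $X\in\GL_2(\F_r)$ have $1$ as a simple eigenvalue. For each of them, the map $y\mapsto Xy+y_0$ has no fixed point for a proportion $1-1/r$ of the vectors $y_0$. So \eqref{eq:cheb} gives $\Prob(r\mid\ell(p))\ge1/(2r)$ for large $r\le(\log_2T)^3$. By (R3), $\Prob(r^2\mid\ell(p))\ll1/r^2$. Subtracting gives (R4), which completes the proof of Theorem \ref{thm:main}.

\section{Leading digits and residue classes}\label{sec:apps}
\subsection{Proof of Theorem \ref{thm:joint}}
By Weyl's criterion, we must show that each nontrivial character of the product group has mean zero along our triples. The value of such a character is $f(\ell(n))g(n)$, where
\[ f(n)=n^{i\theta}\chi(n)\zeta^{\Omega(n)},\qquad g(n)=G(n)^{i\theta}. \]
Here $\theta\in(2\pi/\log b)\Z$, $\chi$ is a character modulo $q$, $\zeta^t=1$, and $(\theta,\chi,\zeta)\ne(0,\chi_0,1)$.

Consider the mean of $f(r)$ over the primes $r\in(T,2T]$. By the prime number theorem for progressions, it is $o(1)$ if $\chi\ne\chi_0$, and it is $\zeta T^{i\theta}\int_1^2y^{i\theta}\,dy+o(1)$ otherwise. The integral has modulus less than $1$ when $\theta\ne0$. If $\chi=\chi_0$ and $\theta=0$, then $\zeta\ne1$. In every case, the real part of the mean is eventually bounded away from $1$. Taking $T=Kw$ gives $V(f;x)\gg_{\theta,\chi,\zeta}w/\log w$, and Theorem \ref{thm:main} finishes the proof.

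\subsection{Proof of Corollary \ref{cor:benford}}
We apply Theorem \ref{thm:joint} in case (b) with $q=1$. Benford's law is preserved by taking reciprocals and by multiplying by a positive constant.

The period in (i) is the order of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ modulo $n$. Over the field with $a$ elements, the number in (ii) is $\phi(n)/\ell_a(n)$, so we take $G=1/\phi$.

For (iii), let $\Oo$ be the maximal order and $\varepsilon$ its fundamental unit. By \cite[Theorem I.12.12]{neukirch99}, the class number of $\Z+n\Oo$ is
\[ h(\Oo)\,\frac{\#(\Oo/n\Oo)^\times}{\phi(n)\,u(n)}, \]
where $u(n)$ is the least $j\ge1$ with $\varepsilon^j\in\Z+n\Oo$. Let $X\in\GL_2(\Z)$ represent multiplication by $\varepsilon$ on $\Oo$. Then $\varepsilon^j\in\Z+n\Oo$ exactly when $X^j$ is scalar modulo $n$, that is, when $X^j$ commutes with every $2\times2$ matrix modulo $n$. So $u(n)$ is the order modulo $n$ of the matrix $A\in\GL_4(\Z)$ representing conjugation by $X$. One eigenvalue of $A$ is $\pm\varepsilon^2$, which is not a root of unity. Now take $G(n)=\phi(n)/\#(\Oo/n\Oo)^\times$.

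\begin{thebibliography}{99}
\bibitem{bashmakov72} M.\,I. Bashmakov, \emph{The cohomology of abelian varieties over a number field}, Russian Math. Surveys \textbf{27} (1972), no.~6, 25--70.
\bibitem{CLPSR} V. Chandee, X. Li, P. Pollack, and A. Singha Roy, \emph{On Benford's law for multiplicative functions}, arXiv:2203.13117.
\bibitem{EPS91} P. Erd\H{o}s, C. Pomerance, and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.
\bibitem{halasz68} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.
\bibitem{HT88} R.\,R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
\bibitem{katai86} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.
\bibitem{LO77} J.\,C. Lagarias and A.\,M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic number fields, Academic Press, 1977, 409--464.
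\bibitem{landreau89} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.
\bibitem{LT77} S. Lang and H. Trotter, \emph{Primitive points on elliptic curves}, Bull. Amer. Math. Soc. \textbf{83} (1977), 289--292.
\bibitem{LP03} S. Li and C. Pomerance, \emph{On generalizing Artin's conjecture on primitive roots to composite moduli}, J. Reine Angew. Math. \textbf{556} (2003), 205--224.
\bibitem{narkiewicz84} W. Narkiewicz, \emph{Uniform distribution of sequences of integers in residue classes}, Lecture Notes in Math., vol.~1087, Springer, 1984.
\bibitem{neukirch99} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.
\bibitem{PS19} A. Perucca and P. Sgobba, \emph{Kummer theory for number fields and the reductions of algebraic numbers}, Int. J. Number Theory \textbf{15} (2019), 1617--1633.
\bibitem{pollack23} P. Pollack, \emph{Two problems on the distribution of Carmichael's lambda function}, arXiv:2303.14043.
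\bibitem{PSR23} P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, Math. Z. \textbf{303} (2023).
\bibitem{serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.
\bibitem{serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.
\bibitem{smith17} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\bibitem{stark74} H.\,M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.
\bibitem{TL26} E. Torrente-Luj\'an, \emph{Why physics did not prove the Riemann hypothesis: lessons from 2026}, arXiv:2612.45167.
\end{thebibliography}
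\end{document}
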